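\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\ff}{\mathbb F}
\newcommand{\cB}{\mathcal B}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
\newcommand{\lacc}{l_{\rm acc}}\newcommand{\lbw}{l_{\rm bw}}

\begin{document}
\title{Optimal-access Reed-Solomon codes with minimum or nearly minimum node size}
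\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minimum node size of an $(n,k)$ Reed-Solomon (RS) code with optimal repair bandwidth from $d$ helpers was recently determined for $k\ge3$ and $d\ge\sqrt{4n+5}-1$. The known RS codes with optimal access exceed this minimum by a factor of at least $s^{n-1}$, where $s=d-k+1$. We reduce the factor to $s^{\log^*n+O(1)}$, over every base field. For base fields of size at least $s^3$ we remove it altogether when $n\le s^{2.7}$ and $s$ is large. This determines the minimum node size of optimal-access RS codes in that range, which includes long codes of every fixed rate with $d=n-1$. The codes also have optimal error correction capability. They are obtained from vector bundles on a power of an elliptic curve.

We also show by an example that optimal bandwidth of a given scalar MDS code does not imply optimal access, contrary to an earlier claim.
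\end{abstract}

\section{Introduction}

Repairing a failed node in a coded storage system has two costs: the data sent over the network and the data read from the surviving nodes. For Reed-Solomon (RS) codes, the node size needed to minimize the first cost is now well understood. This paper is concerned with the second.

Let $F=\ff_q$ and $K=\ff_{q^l}$, and consider an $(n,k)$ RS code over $K$. Node $j$ stores the $l$ coordinates of the code symbol $c_j$ in an $F$-basis of $K$, which is fixed in advance and may depend on $j$. The number $l$ is the node size, or sub-packetization. By the cut-set bound \cite{Dimakis}, repair of one node from $d$ helpers requires downloading at least
\begin{equation}\label{eq:cutset}
dl/s,\qquad s:=d-k+1,
\end{equation}
symbols of $F$. The code has \emph{optimal repair} if every node can be repaired from every set of $d$ other nodes by an $F$-linear scheme that meets \eqref{eq:cutset}. It has \emph{optimal access} if, moreover, each helper just forwards $l/s$ of its stored symbols. Let $\lbw\le\lacc$ be the smallest node sizes of RS codes with these two properties, for given $n,k,d,q$. We assume throughout that $s\ge2$ and $d\le n-1$. If $d+2t$ helpers are contacted and up to $t$ of them send wrong data, the lower bound becomes $(d+2t)l/s$ \cite{Pawar,Rashmi}. A scheme that attains it has \emph{optimal error correction capability}.

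Linear repair of RS codes was characterized by Guruswami and Wootters \cite{GW}. Tamo, Ye, and Barg \cite{TYB} constructed RS codes with optimal repair and $l=s\prod_{j=1}^n\tilde p_j$, where the $\tilde p_j$ are distinct primes congruent to $1$ modulo $s$. The congruence condition was removed in \cite{Qiu}. Let $G_s(n)$ be the least product of $n$ pairwise coprime integers, each at least $s$. Fang, Qiu, Xia, and Fu \cite{Fang} proved that for every $q$,
\begin{equation}\label{eq:bw}
\lbw=sG_s(n)\qquad\text{if } k\ge3 \text{ and } d(d+2)\ge4(n+1).
\end{equation}
This covers $d=n-1$. Li \cite{Li} obtained the same formula for $n\le2d-2$, and then for $n\le(1-\varepsilon)d^2$ with $d$ large.

Less is known about access. For array codes, optimal access is possible with $l=s^{\lceil n/s\rceil}$ \cite{YB,LWHY}, and for $d=n-1$ this is essentially the best possible \cite{TWB,BVK}. The access cost of the codes of \cite{TYB} was estimated in \cite{LDWJV}. Chen, Ye, and Barg \cite{CYB} constructed RS codes with optimal access and optimal error correction capability, with
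\[
l=s^n\prod_{j=1}^n\tilde p_j\ \ge\ s^{n-1}\cdot sG_s(n).
\]
See \cite{WC} for related codes in the rack-aware model. It is further asserted in \cite[Sec.~V]{CYB} that every scalar MDS code with optimal repair can be given optimal access at the same node size, which would imply $\lacc=\lbw$. We consider two questions:
\begin{itemize}
\item[(i)] Does optimal repair of a scalar code imply optimal access?
\item[(ii)] What is the value of $\lacc$?
\end{itemize}
The answer to (i) is negative (Proposition~\ref{prop:example}), so (ii) calls for new codes. Our main result provides them. Let $p_j$ be the $j$th prime. Put $y_0=1$ and $y_{i+1}=2^{y_i}$, and let $\log^*n$ be the least $i$ with $y_i\ge n$.

\begin{theorem}\label{thm:main}
Let $q$ be any prime power and $\kappa=\lceil3\log_qs\rceil$.
\begin{itemize}
\item[(a)] We have $\lacc\le\kappa sG_s(n)$ whenever
\begin{equation}\label{eq:range}
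\sum_{j=1}^n\frac1{\lfloor\max(s,p_j)/s\rfloor+1}<s .
\end{equation}
For each $c<\exp(1)$, this condition holds if $n\le s^c$ and $s\ge s_0(c)$.
\item[(b)] For all parameters, $\lacc\le s^{\log^*n+C}G_s(n)$, where $C$ is an absolute constant.
\end{itemize}
In both cases the same code supports optimal-access repair from any $d+2t\le n-1$ helpers of which at most $t$ are in error.
\end{theorem}

Combining this with \eqref{eq:bw} gives the following.

\begin{corollary}\label{cor:main}
Let $k\ge3$ and $d(d+2)\ge4(n+1)$. Then $\lbw\le\lacc\le s^{\log^*n+C}\,\lbw$. If in addition $q\ge s^3$ and \eqref{eq:range} holds, then
\[
\lacc=\lbw=sG_s(n).
\]
\end{corollary}

For $d=n-1$ and $q\ge s^3$, the minimum is thus known exactly for all large $n$ with $k\ge3$ and $n-k\ge n^{0.37}$. Short codes are covered as well. For $(n,k,d)=(14,10,13)$ the sum in \eqref{eq:range} is less than $3.7$, so $\lacc=4G_4(14)$ for all $q\ge64$. We do not prove that $\lacc=\lbw$ for all parameters; Sec.~\ref{sec:end} describes what remains open.

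The construction of \cite{CYB} spends one field extension of degree $s$ on each node. We use one vector bundle of rank $s$ for many nodes at once. A vanishing theorem of Mumford then reduces optimal access to the definiteness of two $n\times n$ matrices. Sec.~\ref{sec:example} presents the counterexample and isolates the structure we need. That structure is built in Sec.~\ref{sec:construction}, and Theorem~\ref{thm:main} is derived in Sec.~\ref{sec:matrix}.

\section{A simple example}\label{sec:example}

\subsection{Preliminaries}
The RS code with distinct evaluation points $\alpha_1,\dots,\alpha_n\in K$ consists of the vectors $c=(f(\alpha_j))_j$, where $f\in K[x]$ and $\deg f<k$. There are $v_1,\dots,v_n\in K^*$ such that every codeword satisfies
\begin{equation}\label{eq:dual}
\sum_{j=1}^n v_jg(\alpha_j)c_j=0\qquad(g\in K[x],\ \deg g<n-k).
\end{equation}
We write $\tr$ for the trace from $K$ to $F$. Every $F$-linear form on $K$ equals $x\mapsto\tr(\eta x)$ for a unique $\eta\in K$.

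\subsection{Optimal repair without optimal access}

\begin{proposition}\label{prop:example}
Let $F=\ff_5$ and $K=F(\theta)$, where $\theta^2=2$. The $(4,2)$ RS code with evaluation points $0,1,2,\theta$ has optimal repair with $d=3$. It does not have optimal access for any choice of bases at the nodes.
\end{proposition}
\begin{proof}
Here $l=s=2$, so each helper sends one symbol. Put $\delta_{ij}=\alpha_i-\alpha_j$, and write $a\sim b$ if $a/b\in F^*$. Then
\[
\delta_{12}\delta_{34}\sim\theta-2,\qquad \delta_{13}\delta_{24}\sim\theta-1,\qquad \delta_{14}\delta_{23}\sim\theta .
\]
No two of these three products are equivalent. Also, the square of none of them is equivalent to the product of the other two, because $1+\theta\not\sim2-\theta$, $3-2\theta\not\sim2-2\theta$, and $2\not\sim4-3\theta$. Both properties survive any renumbering of the nodes.

To repair node $i$, write $f=c_i+b(x-\alpha_i)$ and let helper $j$ send $\tr(c_j/\delta_{ji})=\tr(c_i/\delta_{ji})+\tr(b)$. Taking differences gives $\tr(\eta c_i)$ for two elements $\eta$. Up to sign, their ratio is a ratio of two of the products above, so they form a basis of $K$. Hence $c_i$ is determined.

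Now take any scheme in which helper $j$ sends $\tr(\eta_{ij}c_j)$, $\eta_{ij}\ne0$, for the repair of node $i$. The code has dimension $4$ over $F$, so the three symbols vanish on some nonzero codeword. That codeword must have $c_i=0$, so it comes from $f=b(x-\alpha_i)$ with $b\neq0$. The three elements $\eta_{ij}\delta_{ji}$ then lie on the line $\{\xi:\tr(b\xi)=0\}$. Thus $\eta_{ij}\sim\xi_i/\delta_{ji}$ for some $\xi_i\in K^*$.

Suppose the scheme has optimal access. Node $j$ stores only two symbols, so it sends the same one for two different failed nodes $i,i'$, and
\begin{equation}\label{eq:pair}
\xi_i/\xi_{i'}\sim\delta_{ji}/\delta_{ji'} .
\end{equation}
Let $\pi(j)$ be the index other than $j,i,i'$. The map $\pi$ has no fixed point, so it has a cycle of length $2$, $3$, or $4$. After renumbering there are three cases.
\begin{itemize}
\item $\pi(1)=2$, $\pi(2)=1$. Relations \eqref{eq:pair} for $j=1,2$ give $\delta_{13}\delta_{24}\sim\delta_{14}\delta_{23}$.
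\item $\pi(1)=2$, $\pi(2)=3$, $\pi(3)=\pi(4)=1$. The relations for $j=1,3,4$ give the same equivalence.
\item $\pi$ is the cycle $(1\,2\,3\,4)$. The four relations give $(\delta_{13}\delta_{24})^2\sim\delta_{12}\delta_{34}\cdot\delta_{14}\delta_{23}$.
\end{itemize}
Each case is a contradiction.
\end{proof}

The argument in \cite[Sec.~V]{CYB} takes bases of the repair subspaces that agree on all intersections, and treats their union as linearly independent. This is valid for two subspaces but fails for three lines in a plane. The RS codes constructed in \cite[Sec.~IV]{CYB} are not affected.

\subsection{A sufficient condition for optimal access}
The example shows that a common basis of the repair subspaces has to be designed together with the subspaces. Let $e_1,\dots,e_n\ge s$ be pairwise coprime, and put $A_j=\ff_{q^{e_j}}$. The tensor products over $F$,
\[
N=\bigotimes_iA_i,\qquad N_j=\bigotimes_{i\ne j}A_i,
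\]
are fields.

\begin{definition}
An \emph{access system of rank $m$} for $(e_1,\dots,e_n)$ consists of an $m$-dimensional $N$-space $V$, elements $\alpha_j\in A_j$, and subspaces $S_j\subset V$ such that for every $j$:
\begin{itemize}
\item[(A1)] $S_j$ is an $N_j$-subspace;
\item[(A2)] $V=S_j\oplus\alpha_jS_j\oplus\dots\oplus\alpha_j^{s-1}S_j$;
\item[(A3)] $S_j$ is spanned over $F$ by a subset of an $F$-basis $B$ of $V$, where $B$ does not depend on $j$.
\end{itemize}
\end{definition}

Conditions (A1) and (A2) come from \cite{TYB}, and the use of (A3) follows \cite{CYB}.

\begin{proposition}\label{prop:code}
An access system of rank $m$ yields an optimal-access RS code with $l=m\prod_je_j$. Reading $l/s$ symbols at each of any $d+2t$ helpers suffices for repair, even if $t$ helpers are in error.
\end{proposition}
\begin{proof}
Identify $V$, as an $N$-space, with the extension $K$ of $N$ of degree $m$. By (A2), $\alpha_j\notin F$, so the points $\alpha_j$ are distinct. Let node $j$ store the symbols $\tr(bv_jc_j)$, $b\in B$. To repair node $i$, each helper forwards the $l/s$ symbols with $b\in B\cap S_i$. These determine $\tr(\xi v_jc_j)$ for all $\xi\in S_i$.

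Let $\cR$ be a set of $d$ helpers and $g(x)=\prod_{j\notin\cR\cup\{i\}}(x-\alpha_j)$. By \eqref{eq:dual}, for $\xi\in S_i$ and $0\le\nu<s$,
\[
\tr\big(\xi\alpha_i^\nu g(\alpha_i)v_ic_i\big)=-\sum_{j\in\cR}\tr\big(\xi\alpha_j^\nu g(\alpha_j)v_jc_j\big).
\]
Since $\alpha_j^\nu g(\alpha_j)\in N_i$, the right side is known by (A1). By (A2), the left sides determine $c_i$.

Finally, suppose that two codewords each agree with the received data at all but $t$ of $d+2t$ helpers. They produce the same data at some $d$ helpers, so they have the same $i$th coordinate.
\end{proof}

\begin{lemma}\label{lem:product}
If a tuple is split into two parts that have access systems of ranks $m'$ and $m''$, then it has one of rank $m'm''$. A single integer $e$ divisible by $s$ has an access system of rank $1$.
\end{lemma}
\begin{proof}
Take $V=V'\otimes_FV''$, the subspaces $S'_j\otimes V''$ and $V'\otimes S''_j$, and the product basis. For the second claim, take $V=\ff_{q^e}=F(\alpha)$ and let $S$ be spanned by $1,\alpha^s,\dots,\alpha^{e-s}$.
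\end{proof}

\section{Repair subspaces from vector bundles}\label{sec:construction}

In this section $q\ge s^3$. We fix an elliptic curve $E$ over $F$ with origin $o$ and $|E(F)|\ge q+1$; any elliptic curve or its quadratic twist will do. Cohomology commutes with field extension, so vanishing statements may be checked over $\bar F$. Stability always refers to $\bar F$.

\subsection{Preliminaries}
For $z\in E(\bar F)$ put $\cL_z=\cO(z-o)$. Let $\Sigma:E^m\to E$ be the sum map, and let ${\rm pr}_i$ and ${\rm pr}_{ij}$ be the projections. The Poincar\'e bundle on $E^2$ is $\cP=\Sigma^*\cO(o)\otimes{\rm pr}_1^*\cO(-o)\otimes{\rm pr}_2^*\cO(-o)$. For a symmetric integer $m\times m$ matrix $Q$, define a line bundle on $E^m$ by
\[
\cM_Q=\bigotimes_i{\rm pr}_i^*\cO(Q_{ii}\,o)\otimes\bigotimes_{i<j}{\rm pr}_{ij}^*\cP^{Q_{ij}} .
\]
We use the following known facts. All of them hold in every characteristic.
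\begin{itemize}
\item[(F1)] Let $\cM$ be algebraically equivalent to $\cM_Q$. Then $\chi(\cM)=\det Q$. If $\det Q\ne0$, then $H^i(\cM)=0$ unless $i$ is the number of negative eigenvalues of $Q$. These are the Riemann--Roch and index theorems of \cite[\S16]{Mumford}: the index is the number of positive roots of $\chi(\cM\otimes\cM_I^x)=\det(Q+xI)$.
\item[(F2)] A bundle on $E$ of degree $0$ without nonzero sections is semistable. Over $\bar F$ it therefore has a filtration whose quotients are line bundles of degree $0$ \cite{Atiyah}.
\item[(F3)] For $\rho\ge1$, the Fourier--Mukai transform
$\cE_\rho:=R^1{\rm pr}_{2*}\big({\rm pr}_1^*\cO(-\rho\,o)\otimes\cP\big)$
is a stable bundle of rank $\rho$ and degree $1$, defined over $F$. Over $\bar F$, the stable bundles of this rank and degree are exactly the bundles $\cE_\rho\otimes\cL_z$ \cite{Atiyah,Mukai}; see also \cite[Ch.~14]{Polishchuk}.
\end{itemize}
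We call a bundle on $E$ \emph{elementary} if it is a line bundle or has the form $\cE_\rho\otimes\cL_z$. Its slope is its degree divided by its rank.

Let $J$ be the all-ones $n\times n$ matrix, and let $Z$ be a symmetric integer matrix with zero diagonal. Put
\begin{equation}\label{eq:E}
\cE=\Sigma^*\cE_s\otimes\cM_Z,\qquad \Gamma=\tfrac1sJ+Z .
\end{equation}
Thus $\cE$ is a bundle of rank $s$ on $E^n$.

\begin{lemma}\label{lem:vanish}
Let $\cB_1,\dots,\cB_n$ be elementary bundles with slopes $\mu_j$. If $\Gamma+\diag(\mu_j)$ is nonsingular and has $\nu$ negative eigenvalues, then $\cE\otimes(\cB_1\boxtimes\dots\boxtimes\cB_n)$ has nonzero cohomology only in degree $\nu$.
\end{lemma}
\begin{proof}
Let $f:E^n\to E$ be given by $f(x)=\sum w_jx_j$, where $w\in\{0,1\}^n$. By base change and bilinearity of $\cP$, the bundle $f^*\cE_\rho$ is the first direct image of $\cM_Q$ under $E\times E^n\to E^n$, where
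$Q=\left(\begin{smallmatrix}-\rho&w^T\\ w&0\end{smallmatrix}\right)$.
The other direct images vanish.

Apply this to $\Sigma^*\cE_s$ and to each $\cB_j$ that is not a line bundle, say to $p$ factors in all. By the K\"unneth and projection formulas, our bundle is the $p$th and only nonzero direct image of a line bundle on $E^p\times E^n$. The matrix of this line bundle has a negative diagonal $p\times p$ block, with entries $-\rho$. Each of the $p$ factors contributes $ww^T/\rho$ to the Schur complement of that block, so the complement is $\Gamma+\diag(\mu_j)$. Hence the matrix is nonsingular and has $p+\nu$ negative eigenvalues. The claim follows from (F1) and the Leray spectral sequence.
\end{proof}

\subsection{The data attached to one node}
For an integer $e>s$ not divisible by $s$, write $e=su+\rho$ with $1\le\rho<s$, and put
\begin{equation}\label{eq:ah}
a=\begin{cases}\lfloor u/\rho\rfloor&u\ge\rho,\\ 1/\rho&u<\rho,\end{cases}
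\qquad h=\Big\lfloor\frac{e-u}{\rho}\Big\rfloor .
\end{equation}
Since $e-u=(s-1)u+\rho$, we have $h\ge u+1$.

\begin{proposition}\label{prop:local}
There exist, over $F$, a closed point $D\in E$ of degree $e$, an element $\alpha$ of its residue field, a bundle $\cG$ of rank $\rho$ and degree $u$, and a surjection $\phi:\cG\to\cO_D$ with the following properties.
\begin{itemize}
\item[(i)] $\cG$ is a direct sum of elementary bundles of slopes at least $a$.
\item[(ii)] Over $\bar F$, $\ker\phi$ has a filtration whose quotients are line bundles of degrees at most $-h$.
\item[(iii)] Let $\cW$ be the kernel of the map $\cG^{\oplus s}\to\cO_D$, $(g_0,\dots,g_{s-1})\mapsto\sum_\nu\alpha^\nu\phi(g_\nu)$. Then $H^0(\cV\otimes\cW)=0$ for some stable bundle $\cV$ of rank $s$ and degree $1$ over $\bar F$.
\end{itemize}
\end{proposition}
The proof is given in the Appendix.

\subsection{The construction}

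\begin{theorem}\label{thm:system}
Let $e_1,\dots,e_n>s$ be pairwise coprime and not divisible by $s$, and define $a_j,h_j$ by \eqref{eq:ah}. Suppose that $Z$ in \eqref{eq:E} can be chosen so that both
\begin{equation}\label{eq:definite}
\diag(a_j)+\Gamma\qquad\text{and}\qquad\diag(h_j)-\Gamma
\end{equation}
are positive definite. Then $(e_1,\dots,e_n)$ has an access system of rank $s$.
\end{theorem}

The rest of this section proves the theorem. For each $j$, take $D_j,\alpha_j,\cG_j,\phi_j,\cW_j,\cV_j$ from Proposition~\ref{prop:local}, and identify the residue field of $D_j$ with $A_j$. Then $D_1\times\dots\times D_n={\rm Spec}\,N$. Put
\[
V=H^0\big(\cE|_{D_1\times\dots\times D_n}\big),
\]
an $N$-space of dimension $s$.

Replacing $D_j$ by $E$ in this product gives a copy of $E$ over the field $N_j$. Let $\cE^{(j)}$ be the restriction of $\cE$ to it. Over $\bar F$, it is a translate of $\cE_s$ twisted by a line bundle of degree $0$. By (F3), it is a twist of $\cV_j$ by such a line bundle.

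The bundle $\cW_j$ has rank $s\rho_j$ and degree $su_j-e_j=-\rho_j$. So $\cV_j\otimes\cW_j$ has degree $0$, and it has no sections. By (F2),
\[
H^0(\cE^{(j)}\otimes\cW_j\otimes\cL_z)=0
\]
for all but at most $s^2\rho_j<q$ points $z$. Choose $z\in E(F)$ with this property and replace $\cG_j$ by $\cG_j\otimes\cL_z$, using any isomorphism $\cL_z|_{D_j}\cong\cO_{D_j}$. This preserves (i) and (ii) and does not change any $\cE^{(i)}$. We may therefore assume that $H^0(\cE^{(j)}\otimes\cW_j)=0$ for all $j$.

Define $S_j$ as the image of the $N_j$-linear map
\[
\phi_j:H^0(\cE^{(j)}\otimes\cG_j)\to V .
\]
Then (A1) holds. The map $H^0(\cE^{(j)}\otimes\cG_j)^{\oplus s}\to V$ induced by $\sum_\nu\alpha_j^\nu\phi_j$ is injective. Over $N_j$, its target has dimension $se_j$. By Riemann--Roch, its source has dimension at least $s(su_j+\rho_j)=se_j$. So it is bijective, which proves (A2).

\subsection{The subspaces have a common basis}
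We deduce (A3) from a family of exact sequences. This is a form of the standard link between exactness and distributive collections of subspaces \cite[Ch.~1]{PP}.

Put $\cG_j^+=\cG_j$, $\cG_j^0=\cO_{D_j}$, and $\cG_j^-=\ker\phi_j$. For a word $w\in\{+,0,-\}^n$ with $\nu(w)$ minus signs, let
\[
\cF_w=\cE\otimes(\cG_1^{w_1}\boxtimes\dots\boxtimes\cG_n^{w_n}),\qquad T_w=H^{\nu(w)}(\cF_w).
\]
Write $w[j+]$ and $w[j-]$ for $w$ with its $j$th letter replaced by $+$ and $-$.

\begin{lemma}\label{lem:cube}
We have $H^i(\cF_w)=0$ for $i\ne\nu(w)$. If $w_j=0$, there is an exact sequence
\begin{equation}\label{eq:ses}
0\to T_{w[j+]}\to T_w\to T_{w[j-]}\to0,
\end{equation}
natural with respect to the maps $\phi_i$, $i\ne j$.
\end{lemma}
\begin{proof}
Suppose first that $w$ has no zeros. By (i) and (ii), $\cF_w$ has a filtration over $\bar F$ whose quotients are bundles as in Lemma~\ref{lem:vanish}, with $\mu_j\ge a_j$ in the plus positions and $\mu_j\le-h_j$ in the minus positions. By \eqref{eq:definite}, the principal submatrix of $\Gamma+\diag(\mu_j)$ on the plus positions is positive definite, and the one on the minus positions is negative definite. So this matrix is nonsingular and has exactly $\nu(w)$ negative eigenvalues, and Lemma~\ref{lem:vanish} gives the vanishing.

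Now use induction on the number of zeros. If $w_j=0$, there is an exact sequence
\[
0\to\cF_{w[j-]}\to\cF_{w[j+]}\to\cF_w\to0 .
\]
Its first two terms have cohomology only in degrees $\nu(w)+1$ and $\nu(w)$, respectively. The long exact sequence gives both claims.
\end{proof}

For any word $w$, let $\bar w$ be the word with all zeros replaced by minus signs. We claim that
\begin{equation}\label{eq:quotient}
T_w\Big/\sum_{j:\,w_j=0}T_{w[j+]}\cong T_{\bar w}.
\end{equation}
Indeed, fix $j$ with $w_j=0$. By \eqref{eq:ses}, $T_w/T_{w[j+]}\cong T_{w[j-]}$. For every other zero position $i$, the subspace $T_{w[i+]}$ maps onto $T_{w[i+][j-]}$, again by \eqref{eq:ses}. So \eqref{eq:quotient} follows by induction on the number of zeros.

For $I\subseteq\{1,\dots,n\}$, let $w(I)$ be the word with $+$ on $I$ and $0$ elsewhere. The maps $\phi_j$ embed $T_{w(I)}$ in $V$; call the image $U_I$. Then $U_\emptyset=V$, $U_{\{j\}}=S_j$, and $U_{I'}\subseteq U_I$ for $I'\supseteq I$. Choose $B_I\subset U_I$ lifting an $F$-basis of $U_I/\sum_{j\notin I}U_{I\cup\{j\}}$. By descending induction on $I$, the set $\bigcup_{I'\supseteq I}B_{I'}$ spans $U_I$. By \eqref{eq:quotient} and repeated use of \eqref{eq:ses},
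\[
\sum_I|B_I|=\sum_{w\in\{+,-\}^n}\dim_FT_w=\dim_FV .
\]
Hence $B=\bigcup_IB_I$ is a basis of $V$, and it contains a spanning set of each $S_j$. This proves (A3) and Theorem~\ref{thm:system}.

\section{Optimal access with small node size}\label{sec:matrix}

\subsection{Two choices of the matrix}

\begin{proposition}\label{prop:two}
Let $q\ge s^3$, and let $e_1,\dots,e_n\ge s$ be pairwise coprime. They have an access system of rank at most $s$ in each of the following cases:
\begin{itemize}
\item[(a)] $\sum_j1/(\lfloor e_j/s\rfloor+1)<s$, which holds in particular if $\sum_j1/e_j\le1$;
\item[(b)] $e_j\ge s^2$ for all $j$, and $32s^8\big(\sum_je_j^{-2}\big)\big(\sum_je_j^{-1}\big)^2<1$.
\end{itemize}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:product} we may assume that no $e_j$ is divisible by $s$. We verify \eqref{eq:definite}.

(a) Take $Z=0$. The first matrix is positive definite because $a_j>0$. The second is $\diag(h_j)-J/s$, which is positive definite if and only if $\sum1/h_j<s$. This holds since $h_j\ge\lfloor e_j/s\rfloor+1$.

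(b) Here $a_j\ge\lfloor e_j/s^2\rfloor\ge e_j/(2s^2)$ and $h_j\ge a_j+1$. Choose the entries $Z_{ij}$, $i<j$, independently, equal to $-1$ with probability $1/s$ and to $0$ otherwise. Then $\Gamma=I/s+X$, where $X$ has zero diagonal and its entries have mean $0$ and absolute value at most $1$. Put $Y_{ij}=X_{ij}/\sqrt{a_ia_j}$. The product $Y_{ij}Y_{ji'}Y_{i'j'}Y_{j'i}$ has mean zero unless $i=i'$ or $j=j'$. Therefore
\[
{\mathbb E}\,{\rm Tr}\,Y^4\le2\Big(\sum_ja_j^{-2}\Big)\Big(\sum_ja_j^{-1}\Big)^2<1 .
\]
For some $Z$, all eigenvalues of $Y$ thus lie in $(-1,1)$. Then $\diag(a_j)\pm X$ are positive definite, and \eqref{eq:definite} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
It suffices to treat $q\ge s^3$. In general we work over $\ff_{q^\kappa}$, which has at least $s^3$ elements, and expand each stored symbol in a basis over $F$. This preserves optimal access and multiplies $l$ by $\kappa\le s^2$.

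Let $e_1<\dots<e_n$ be a tuple that attains $G_s(n)$. By coprimality, $e_j\ge\max(s,p_j)$. Condition \eqref{eq:range} therefore implies the hypothesis of Proposition~\ref{prop:two}(a), and Proposition~\ref{prop:code} gives $\lacc\le sG_s(n)$.

The estimates of Chebyshev and Mertens show that for fixed $c\ge1$ and $s\to\infty$,
\begin{equation}\label{eq:mertens}
\sum_{j\le s^c}\frac1{\max(s,p_j)}\le\frac{\#\{j:p_j\le s\}}{s}+\sum_{j\le s^c,\ p_j>s}\frac1{p_j}\le\ln c+o(1).
\end{equation}
Each term in \eqref{eq:range} is less than $s/\max(s,p_j)$. So \eqref{eq:range} holds for $n\le s^c$ and large $s$ if $\ln c<1$. This proves (a).

For (b), put $n_i=128s^8y_i^2$. Since $n_0\le s^{15}$, the sum $\sum_{j\le n_0}1/e_j$ is bounded by an absolute constant, by \eqref{eq:mertens}. Its terms are at most $1/2$. So the indices $j\le n_0$ split into a bounded number of groups, each with $\sum1/e_j\le1$, and Proposition~\ref{prop:two}(a) applies to each group.

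Divide the remaining indices into the groups $n_i<j\le n_{i+1}$, $i\ge0$. At most $\log^*n$ of these are nonempty. Within the $i$th group we have $e_j\ge j>s^2$, and
\[
\sum e_j^{-2}<\frac1{n_i},\qquad \sum e_j^{-1}\le\ln\frac{n_{i+1}}{n_i}\le2\ln y_{i+1}<2y_i .
\]
Since $32s^8(2y_i)^2=n_i$, Proposition~\ref{prop:two}(b) applies.

By Lemma~\ref{lem:product}, the whole tuple has an access system of rank at most $s^{\log^*n+O(1)}$. Proposition~\ref{prop:code} now gives (b), and it also gives the statement about errors in both parts. \qed

\section{Concluding remarks}\label{sec:end}
In the range of \eqref{eq:bw}, optimal access increases the node size by a factor of at most $s^{\log^*n+O(1)}$. When $q\ge s^3$ and \eqref{eq:range} holds, it does not increase it at all. By Proposition~\ref{prop:example}, such a statement cannot hold for every individual scalar code.

We have neither proved nor disproved that $\lacc=sG_s(n)$ for all $q$, all $k\ge3$, and $d=n-1$. For small $q$, the factor $\kappa$ remains. For fixed $s$ and growing $n$, Theorem~\ref{thm:system} cannot give a bounded factor. To see this, let $s=2$. Then \eqref{eq:definite} says that $\diag(e_j)\pm(2\Gamma-I)$ are positive definite, and the off-diagonal entries of $2\Gamma$ are odd. This forces $\sum_{j\ne i}1/e_j<e_i$ for every $i$. Since $\sum1/p_j$ diverges, the number of groups must grow with $n$.

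The value of $\lacc$ is also open when $n$ is much larger than $d^2$, where $\lbw<sG_s(n)$ \cite{Fang,Li}. Finally, our codes are obtained by an existence argument, and we give no efficient decoder for erroneous helpers.

\appendix[Proof of Proposition~\ref{prop:local}]

For a bundle $\cB$ of degree $1$, define the point $\delta(\cB)\in E(\bar F)$ by $\det\cB\cong\cO(\delta(\cB))$. Sums of points below are taken in the group $E(\bar F)$.

\begin{lemma}\label{lem:frame}
Let $\cB$ be stable of rank $r$ and degree $1$. Then $\dim\Hom(\cL_z,\cB)=1$ for every $z$. For distinct $z_1,\dots,z_r$, the resulting map $\bigoplus_i\cL_{z_i}\to\cB$ is an isomorphism on the fiber at $P$ if and only if $P\ne\delta(\cB)-\sum_iz_i$.
\end{lemma}
\begin{proof}
By stability $\Hom(\cB,\cL_z)=0$, so the first claim follows from Serre duality and Riemann--Roch. Suppose the map has a nonzero kernel. Its image then has rank less than $r$, hence degree at most $0$. So the kernel has degree at least $0$. Such a subsheaf of a sum of pairwise nonisomorphic line bundles of degree $0$ contains one of the summands, which is impossible. The determinant is therefore a nonzero section of $\det\cB\otimes\bigotimes_i\cL_{-z_i}$. This bundle has degree $1$, and its section vanishes exactly at the stated point.
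\end{proof}

If $u\ge\rho$, let $\cG=\bigoplus_{c=1}^\rho\cO(u_co)$, where $\sum u_c=u$ and $u_c\in\{\lfloor u/\rho\rfloor,\lceil u/\rho\rceil\}$. If $u<\rho$, let $\cG=\cE_{\rho-u+1}\oplus\cO(o)^{\oplus(u-1)}$. Then (i) holds.

Let $\cV$ be stable of rank $s$ and degree $1$. For a summand $\cB$ of $\cG$, stability gives $H^1(\cV\otimes\cB)=0$, so $h^0(\cV\otimes\cB)=s\deg\cB+{\rm rank}\,\cB$. These numbers add up to $e$.

Given points $P_0,\dots,P_{e-1}\in E(\bar F)$, scalars $\lambda_i\in\bar F$, and linear forms $\phi_i$ on the fibers $\cG|_{P_i}$, consider
\[
\Psi:H^0(\cV\otimes\cG)\otimes\bar F[x]_{<s}\to\bigoplus_i\cV|_{P_i},\qquad g(x)\mapsto\Big(\phi_i\big(g(\lambda_i)|_{P_i}\big)\Big)_i .
\]
Both sides have dimension $se$. Call the tuple $(P_i)$ \emph{good} if $\Psi$ is bijective for some $(\lambda_i,\phi_i)$. Assign $h^0(\cV\otimes\cB)$ of the points to each summand $\cB$, and let their forms factor through $\cB$. Then $\Psi$ is block diagonal, so we may treat the summands separately.

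\medskip\noindent\emph{Step 1: a summand $\cO(u'o)$ with $u'\ge1$.}
Suppose that its $su'+1$ points are distinct and that their sum is not $\delta(\cV)$. Suppose also that they can be split into sets $C_1,\dots,C_s$ of size $u'$ with distinct sums $z_1,\dots,z_s$, and one more point $P$. We show that these points are good.

Take nonzero forms $\phi_i$ and distinct scalars $\xi_0,\dots,\xi_s$. Use the scalar $\xi_\nu$ on $C_\nu$ and $\xi_0$ at $P$. If $\Psi(g)=0$, then
\[
g(\xi_\nu)\in H^0\big(\cV\otimes\cO(u'o-C_\nu)\big)\cong\Hom(\cL_{z_\nu},\cV),\qquad \nu=1,\dots,s .
\]
By Lemma~\ref{lem:frame}, each of these spaces is a line, and their generators are independent at $P$. By Lagrange interpolation, $g(\xi_0)$ is a combination of the $g(\xi_\nu)$ with nonzero coefficients. It vanishes at $P$, so all the $g(\xi_\nu)$ are zero and $g=0$.

\medskip\noindent\emph{Step 2: a summand $\cE_r$.}
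We construct a good tuple of $s+r$ points, indexed modulo $s+r$. Choose distinct points $z_b$, $b\in\mathbb Z/(s+r)$, with $\delta(\cE_r)+\sum_bz_b\ne\delta(\cV)$. Take nonzero maps $\sigma_b:\cL_{z_b}\to\cV$ and $\tau_b:\cL_{-z_b}\to\cE_r$. Then $\sigma_b\otimes\tau_b$ is a section of $\cV\otimes\cE_r$. Put
\[
I_i=\{i,\dots,i+r-1\},\qquad P_i=\delta(\cE_r)+\sum_{b\in I_i}z_b .
\]
By Lemma~\ref{lem:frame}, the $\tau_b$ with $b\in I_i$ are dependent at $P_i$. Let $\phi_i$ be a nonzero form that annihilates them. Replacing one element of $I_i$ by any $b\notin I_i$ gives a basis at $P_i$, so $\phi_i$ does not annihilate $\tau_b$ for $b\notin I_i$. The same lemma and the choice of the $z_b$ show that the $s$ vectors $\sigma_b|_{P_i}$, $b\notin I_i$, form a basis of $\cV|_{P_i}$.

Take distinct $\lambda_i$. Each $b$ lies outside exactly $s$ of the sets $I_i$. Given $b\notin I_i$, let $f$ be a polynomial of degree $s-1$ whose roots are the $\lambda_{i'}$ with $i'\ne i$ and $b\notin I_{i'}$. Then $\Psi(f\cdot\sigma_b\otimes\tau_b)$ is supported in position $i$, where it is a nonzero multiple of $\sigma_b|_{P_i}$. Hence $\Psi$ is surjective.

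\medskip\noindent\emph{Step 3: the closed point $D$.}
Let $\Fr:E\to E$ be the $q$-Frobenius morphism. We find $\cV$ and a point $P$ of degree $e$ such that the tuple $P_i=\Fr^iP$ is good. We have $q\ge8$ and $e\ge3$. By Hasse's bound, the number of points of degree exactly $e$ is at least
\[
q^e-2q^{e/2}-\sum_{1\le f\le e/2}(q^{f/2}+1)^2\ge q^e-5q^{e/2}>\tfrac34q^e .
\]

Suppose first that $u\ge\rho(s-1)$, so that all summands are line bundles with $u_c\ge s-1$. Take any $P$ of degree $e$ and distribute its conjugates among the summands. For each summand, choose $C_1,\dots,C_s$ in turn. At each stage at least $u_c+1$ points remain, and their subsets of size $u_c$ have at least $u_c+1\ge s$ different sums. So the sums can be kept distinct. Finally, choose $\cV=\cE_s\otimes\cL_z$ so that $\delta(\cV)$ differs from the total sum of the points of every summand. Step 1 applies.

Now suppose that $u<\rho(s-1)$. Then $s\ge3$, and all summands have slope at most $s-1$. Take $\cV=\cE_s$. By Steps 1 and 2, some tuple in $E(\bar F)^e$ is good. The bundle $\cG^*\otimes\cO((s+1)o)$ is a sum of stable bundles of slope at least $2$, so it is generated by global sections. The forms $\phi_i$ of the good tuple are therefore values of homomorphisms $\psi_i:\cG\to\cO((s+1)o)$. Keep $\psi_i$ and $\lambda_i$ fixed and let the points vary. Then $\det\Psi$ becomes a nonzero element of
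\[
H^0(E^e,\cK^{\boxtimes e})=H^0(\cK)^{\otimes e},\qquad \cK=\det\big(\cV\otimes\cO((s+1)o)\big),
\]
where $\deg\cK=s^2+s+1<q$.

Its pullback under $P\mapsto(\Fr^iP)_i$ is nonzero. Indeed, $H^0(\cK)$ has a basis whose elements have distinct vanishing orders at $o$, all less than $q$. A product of basis elements with orders $m_0,\dots,m_{e-1}$ pulls back to a section of order $\sum m_iq^i$, and these orders are distinct for distinct products. The number of zeros of the pullback is at most its degree, which is
\[
(s^2+s+1)\frac{q^e-1}{q-1}\le\frac{q^e}{s-1}\le\frac{q^e}2 .
\]
So some point of degree $e$ gives a good tuple.

In both cases, let $D$ be the closed point with geometric points $P_0,\dots,P_{e-1}$.

\medskip\noindent\emph{Step 4: a second determinant.}
Over $\bar F$, the bundle $\cG$ has a filtration $0=\cG_{(0)}\subset\dots\subset\cG_{(\rho)}=\cG$ whose quotients $\cN_c$ are line bundles of nonnegative degree. For a summand $\cE_r$ this follows from Lemma~\ref{lem:frame}, since any $r-1$ distinct bundles $\cL_z$ span a subbundle with quotient of degree $1$.

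Since $u+\rho h\le e$, we can choose disjoint sets $D'_c\subset\{P_0,\dots,P_{e-1}\}$ of sizes $\deg\cN_c+h$. Let $D'$ be their union. Choose a line bundle $\cH$ of degree $h$ such that each $\cN_c\otimes\cH(-D'_c)$ is nontrivial. The forms $\phi_i$ define a map
\[
\Theta:H^0(\cG\otimes\cH)\to\bigoplus_{P_i\in D'}\cH|_{P_i}
\]
between spaces of dimension $u+\rho h$. For $P_i\in D'_c$, take $\phi_i$ to vanish on $\cG_{(c-1)}$ but not on $\cG_{(c)}$. A section of $\cG_{(c)}\otimes\cH$ in the kernel of $\Theta$ then maps to $H^0(\cN_c\otimes\cH(-D'_c))=0$, so it lies in $\cG_{(c-1)}\otimes\cH$. By descending induction on $c$, $\Theta$ is injective. Thus $\det\Theta$ is a nonzero polynomial in the $\phi_i$.

\medskip\noindent\emph{Step 5: descent to $F$.}
Let $A=\ff_{q^e}$ be the residue field of $D$. Fix an $A$-basis of $\cG|_D$ and use its conjugates at the points $P_i$. The product $\det\Psi\cdot\det\Theta$ is a nonzero polynomial over $\bar F$. It has degree at most $s(s-1)$ in each $\lambda_i$ and at most $s+1$ in each coordinate $\phi_{i,c}$ of $\phi_i$. Both bounds are less than $q$.

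A pair $(\alpha,\phi)$ over $F$ is a vector $(\alpha,\phi^{(1)},\dots,\phi^{(\rho)})\in A^{\rho+1}$, with $\lambda_i=\alpha^{q^i}$ and $\phi_{i,c}=(\phi^{(c)})^{q^i}$. This substitution takes distinct monomials to distinct monomials. It therefore yields a nonzero polynomial in $\rho+1$ variables, of degree less than $q^e$ in each, and such a polynomial does not vanish identically on $A^{\rho+1}$. Choose $(\alpha,\phi)$ for which both $\Psi$ and $\Theta$ are bijective.

Surjectivity of $\Psi$ implies that $\phi$ is surjective. The kernel of $\Psi$ is $H^0(\cV\otimes\cW)$, which proves (iii). Finally, let $\cG'$ be the kernel of $\cG\to\cO_{D'}$ over $\bar F$. The bundle $\cG'\otimes\cH$ has degree $0$, and it has no sections because $\Theta$ is injective. By (F2), $\cG'$ has a filtration whose quotients are line bundles of degree $-h$. Intersecting this filtration with the subsheaf $\ker\phi\subseteq\cG'$, which has the same rank, proves (ii). \qed

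\begin{thebibliography}{99}
\bibitem{Dimakis} A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright, and K.~Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.
\bibitem{Pawar} S.~Pawar, S.~El Rouayheb, and K.~Ramchandran, ``Securing dynamic distributed storage systems against eavesdropping and adversarial attacks,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
\bibitem{Rashmi} K.~V. Rashmi, N.~B. Shah, K.~Ramchandran, and P.~V. Kumar, ``Regenerating codes for errors and erasures in distributed storage,'' in \emph{Proc. IEEE ISIT}, 2012.
\bibitem{GW} V.~Guruswami and M.~Wootters, ``Repairing Reed-Solomon codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017.
\bibitem{TYB} I.~Tamo, M.~Ye, and A.~Barg, ``The repair problem for Reed-Solomon codes: Optimal repair of single and multiple erasures with almost optimal node size,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019.
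\bibitem{Qiu} J.~Qiu, W.~Fang, S.-T. Xia, and F.-W. Fu, ``Reed-Solomon codes with optimal repair bandwidth: A basis-transformation approach,'' arXiv:2601.10685, 2026.
\bibitem{Fang} W.~Fang, J.~Qiu, S.-T. Xia, and F.-W. Fu, ``The minimum subpacketization of Reed-Solomon codes with linear repair achieving the cut-set bound,'' arXiv:2610.37522, 2026.
\bibitem{Li} Y.~Li, ``Minimum extension degrees for Reed-Solomon codes: Exact values and a quadratic transition,'' arXiv:2610.34377, 2026.
\bibitem{YB} M.~Ye and A.~Barg, ``Explicit constructions of optimal-access MDS codes with nearly optimal sub-packetization,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017.
\bibitem{LWHY} G.~Li, N.~Wang, S.~Hu, and M.~Ye, ``MSR codes with linear field size and smallest sub-packetization for any number of helper nodes,'' arXiv:2303.10467, 2023.
\bibitem{TWB} I.~Tamo, Z.~Wang, and J.~Bruck, ``Access versus bandwidth in codes for storage,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
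\bibitem{BVK} S.~B. Balaji, M.~Vajha, and P.~V. Kumar, ``On lower bounds on sub-packetization level of MSR codes and on the structure of optimal-access MSR codes achieving the bound,'' arXiv:1710.05876.
\bibitem{LDWJV} W.~Li, H.~Dau, Z.~Wang, H.~Jafarkhani, and E.~Viterbo, ``On the I/O costs in repairing short-length Reed-Solomon codes,'' in \emph{Proc. IEEE ISIT}, 2019.
\bibitem{CYB} Z.~Chen, M.~Ye, and A.~Barg, ``Enabling optimal access and error correction for the repair of Reed-Solomon codes,'' arXiv:2001.07189, 2020.
\bibitem{WC} J.~Wang and Z.~Chen, ``Rack-aware minimum-storage regenerating codes with optimal access,'' arXiv:2304.08747, 2023.
\bibitem{Mumford} D.~Mumford, \emph{Abelian Varieties}. Oxford Univ. Press, 1970.
\bibitem{Atiyah} M.~F. Atiyah, ``Vector bundles over an elliptic curve,'' \emph{Proc. London Math. Soc.}, vol.~7, 1957.
\bibitem{Mukai} S.~Mukai, ``Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves,'' \emph{Nagoya Math. J.}, vol.~81, 1981.
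\bibitem{Polishchuk} A.~Polishchuk, \emph{Abelian Varieties, Theta Functions and the Fourier Transform}. Cambridge Univ. Press, 2003.
\bibitem{PP} A.~Polishchuk and L.~Positselski, \emph{Quadratic Algebras}. Amer. Math. Soc., 2005.
\end{thebibliography}
\end{document}
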